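\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\QED}{\hfill\qedsymbol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Bootstrap percolation on trees of critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $k$-neighbor bootstrap percolation, the vertices of a graph are initially occupied independently with probability $p$, and a vacant vertex becomes occupied once $k$ of its neighbors are. Balogh, Peres and Pete proved that the critical probability for complete occupation is 1 on every tree of branching number less than $k$. We find the least critical probability compatible with an arbitrary upper bound on the growth of a tree. It is always $1$, $1-1/k$ or $0$. For trees with $O(k^nn^\gamma)$ vertices at level $n$, these values correspond to $\gamma<0$, to $0\le\gamma<\log_2(1+1/k)$, and to $\gamma\ge\log_2(1+1/k)$; in general, an integral test separates the last two cases. We also compute the least branching number of a tree with no $(k-1)$-fort of size at most $N$, for all $k$ and $N$. Finally, we extend the Balogh--Peres--Pete theorem to all locally finite graphs, and characterize the graphs with critical probability 1.
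\end{abstract}

\maketitle

\section{Introduction and results}\label{intro}

Let $G$ be an infinite, connected, locally finite graph, and fix an integer $k\ge2$. Under the measure $\PP_p$, the vertices are independently occupied with probability $p$ and vacant with probability $q=1-p$. In {\bf bootstrap percolation}, occupied vertices stay occupied, and in each step they are joined by all vertices with at least $k$ occupied neighbors. We speak of {\bf complete occupation} if no vertex stays vacant forever, and we define the {\bf critical probability} by
$$p(G,k)=\inf\{p:\PP_p(\text{complete occupation})>0\}.$$
A {\bf fort} (a $(k-1)$-fort in the terminology of \cite{BPP}) is a nonempty connected set of vertices, each of which has at most $k-1$ neighbors outside the set. A vertex stays vacant forever exactly when it belongs to an initially vacant fort.

Let $T$ be an infinite locally finite tree with root $o$. Write $|v|$ for the distance from $o$ to $v$, and $L_n=\{v:|v|=n\}$. A {\bf cutset} is a finite set of vertices, none an ancestor of another, that meets every infinite ray from $o$. The {\bf branching number} of Lyons \cite{Ly} is
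$$\br(T)=\sup\Big\{\lambda:\ \inf_\Pi\sum_{v\in\Pi}\lambda^{-|v|}>0\Big\},$$
where $\Pi$ runs over the cutsets. Balogh, Peres and Pete \cite[Theorem 1.1]{BPP} proved that
\begin{equation}\label{old}
\br(T)<k\quad\Longrightarrow\quad p(T,k)=1.
\end{equation}
If $T_d$ denotes the $(d+1)$-regular tree, then $p(T_k,k)=1-1/k$, and they raised the possibility that no tree of bounded degree and branching number $k$ has a smaller critical probability. Bollob\'as, Gunderson, Holmgren, Janson and Przykucki \cite[Theorem 1.1]{BGHJP} showed instead that such trees can have critical probability arbitrarily close to 0.

Thus the least critical probability drops from 1 to 0 at the single value $\br(T)=k$. To describe this transition we use the finer quantities
$$H_n(T)=\inf\Big\{\sum_{v\in\Pi}k^{-|v|}:\ \Pi\text{ is a cutset with }|v|\ge n\text{ for all }v\in\Pi\Big\}.$$
They increase to the $(\log k)$-dimensional Hausdorff measure of the boundary of $T$, and
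\begin{equation}\label{HL}
H_n(T)\le\inf_{m\ge n}k^{-m}|L_m|.
\end{equation}
If $\br(T)<k$, then $H_0(T)=0$. If $H_0(T)=0$, then every $H_n(T)$ vanishes, since a cutset with a small sum has no vertex near the root. Throughout the paper,
$$\alpha=\log_2(1+1/k)\in(0,1).$$

\begin{theorem}\label{main}
Let $T$ be an infinite locally finite tree.
\begin{enumerate}
\item[(i)] If $H_0(T)=0$, then $p(T,k)=1$.
\item[(ii)] If $\sum_{n\ge1}H_n(T)\,n^{-1-\alpha}<\infty$, then $p(T,k)\ge1-1/k$, with equality when $T$ has no finite fort.
\end{enumerate}
\end{theorem}

The tree $T_k$ shows that (i) is sharp. The series in (ii) is sharp as well. We use the convention $p(T_\infty,k)=0$.

\begin{theorem}\label{sharp}
Let $\omega(n)\ge1$ be nondecreasing with $\sum_{n\ge1}\omega(n)\,n^{-1-\alpha}=\infty$, and let $\Delta\in\{k+1,k+2,\dots,\infty\}$. There is a locally finite tree $T$, with between $k$ and $\Delta$ children at each vertex, such that $|L_n|\le\omega(n)k^n$ for all $n$ and $p(T,k)=p(T_\Delta,k)$.
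\end{theorem}

The two theorems settle the extremal problem for every growth bound, with or without a bound on the degrees.

\begin{corollary}\label{three}
Let $g(n)\ge1$ be any sequence, put $\omega(n)=\inf_{m\ge n}g(m)k^{-m}$, and let $\Delta\in\{k+1,k+2,\dots,\infty\}$. Among infinite trees with $|L_n|=O(g(n))$ and at most $\Delta$ children at each vertex,
$$\min p(T,k)=\begin{cases}
1&\text{if }\omega\equiv0,\\
1-1/k&\text{if }0<\sum_{n\ge1}\omega(n)n^{-1-\alpha}<\infty,\\
p(T_\Delta,k)&\text{if }\sum_{n\ge1}\omega(n)n^{-1-\alpha}=\infty.
\end{cases}$$
\end{corollary}

For instance, under the 2-neighbor rule, growth $o(2^n)$ forces critical probability 1, and growth $O(2^nn^{0.58})$ forces critical probability at least $1/2$. Growth $O(2^nn^{0.59})$ allows critical probability 0.
\medskip

The proof of (\ref{old}) in \cite{BPP} is quantitative: a tree with no fort of size at most $N$ has $\br(T)\ge k-2k\log k/\log N$. For $k=2$, the examples in \cite[Section 5]{BPP} have branching number $2-2^{-(1+o(1))N/2}$, and the gap between the two bounds was left open there. The exact answer is as follows.

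\begin{theorem}\label{small}
For every $N\ge1$, the least branching number of an infinite tree with no fort of size at most $N$ is the unique positive solution $\lambda=\lambda_N$ of
\begin{equation}\label{lambda}
(k-1)\sum_{\substack{1\le i\le N\\ i\equiv N\ (\mathrm{mod}\ 2)}}k^{\lfloor i/2\rfloor}\lambda^{-i}=1.
\end{equation}
For fixed $k$, we have $k-\lambda_N=\Theta(k^{-N/2})$.
\end{theorem}

This leads to a version of (\ref{old}) for graphs with cycles. Let $\widetilde G$ be the {\bf universal cover} of $G$, that is, the tree of non-backtracking paths from a fixed vertex. If $G$ is a tree, then $\widetilde G=G$.

\begin{theorem}\label{cover}
If $\br(\widetilde G)<\lambda_N$, then $G$ has infinitely many forts of size at most $N$. In particular, $\br(\widetilde G)<k$ implies $p(G,k)=1$.
\end{theorem}

Small growth is not necessary for $p(G,k)=1$, as one sees by attaching a leaf to each vertex of any graph. Counting forts gives a condition that is both necessary and sufficient.

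\begin{theorem}\label{iff}
Let $G$ be an infinite, connected, locally finite graph.
\begin{enumerate}
\item[(i)] We have $p(G,k)<1$ if and only if there is a $C<\infty$ such that, for every $N$, the graph has at most $C^N$ forts of size $N$.
\item[(ii)] If $p>1-1/k$, then almost surely every vertex that stays vacant forever lies in a finite initially vacant fort.
\end{enumerate}
\end{theorem}

The model goes back to Chalupa, Leath and Reich \cite{CLR}, who studied it on regular trees. Finer results for regular trees are in \cite{FS} and \cite{BS}, and Galton--Watson trees are treated in \cite{BPP}, \cite{BGHJP} and \cite{GP}. From \cite{BPP} we take the notion of a fort and the strategy of deducing growth from a shortage of small forts. Our construction for Theorem \ref{sharp} refines the one in \cite{BGHJP}, where entire layers of high degree are inserted into a regular tree. The proof of Theorem \ref{main}(ii) applies a potential function to a tree recursion; for a related method in the Ising model, see Pemantle and Peres \cite{PP}. Theorem \ref{iff}(i) consists of a Peierls argument and its converse. The analogous converse for ordinary percolation is due to Easo, Severo and Tassion \cite{EST}.
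\medskip

We end this section with some notation and two simple lemmas. Let $d(v)$ be the number of children of $v$, and let $T^v$ be the tree formed by $v$ and its descendants. The {\bf top} of a fort is its vertex closest to $o$. Put
\begin{align*}
x(v)&=\PP_p(v\text{ stays vacant in the process restricted to }T^v),\\
y(v)&=\PP_p(v\text{ is the top of an initially vacant fort of }T),\qquad v\ne o.
\end{align*}
The event defining $x(v)$ holds if and only if $v$ is initially vacant and the corresponding event fails for at most $k-1$ children of $v$. The event defining $y(v)$ has the same description with $k-2$ in place of $k-1$. In particular,
\begin{equation}\label{yx}
y(v)\ge q\prod_{u\text{ child of }v}x(u).
\end{equation}

\begin{lemma}\label{tail}
If complete occupation of $T$ has positive probability, then $\sum_{v\in L_n}y(v)\to0$.
\end{lemma}

\begin{proof}
Let $E_n$ be the event that some initially vacant fort lies in $\{v:|v|\ge n\}$. These events decrease to a tail event that is disjoint from complete occupation. By Kolmogorov's 0-1 law, $\PP_p(E_n)\to0$. Since the trees $T^v$, $v\in L_n$, are disjoint,
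$$1-\PP_p(E_n)\le\prod_{v\in L_n}(1-y(v))\le\exp\Big(-\sum_{v\in L_n}y(v)\Big),$$
and the lemma follows.
\end{proof}

Let $\xi_D(p)$ be the value of $x$ at the root of the tree in which every vertex has $D$ children. As in \cite[Section 2]{BPP},
\begin{equation}\label{reg}
\xi_D(p)>0\ \text{ for }p<p(T_D,k),\qquad \xi_D(p)=0\ \text{ for }p>p(T_D,k).
\end{equation}
Indeed, if $\xi_D(p)=0$, then each vertex of $T_D$ is almost surely occupied in the end. If $\xi_D(p)>0$, then (\ref{yx}) and Lemma \ref{tail} exclude complete occupation.

\begin{lemma}\label{degree}
If each vertex of an infinite tree $T$ has at most $\Delta$ children, then $p(T,k)\ge p(T_\Delta,k)$.
\end{lemma}

\begin{proof}
Let $\Delta<\infty$ and $p<p(T_\Delta,k)$. Each $T^v$ embeds in the $\Delta$-ary tree, with $v$ mapped to the root, so $x(v)\ge\xi_\Delta(p)>0$. By (\ref{yx}), $y$ is bounded away from 0. Now apply Lemma \ref{tail}.
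\end{proof}

This inequality was observed in \cite{BPP} under the additional assumption that complete occupation of $T$ obeys a 0-1 law.

\section{Almost regular trees}\label{construction}

The exponent $\alpha$ has a simple origin. Giving the vertices of one level $k+1$ children instead of $k$ multiplies the size of the tree by $2^\alpha$, and it roughly squares a small probability of staying vacant. So the price of making this probability exponentially small in $n$ is a factor of order $n^\alpha$. At each dyadic depth, we will pay this price on as much of the tree as $\omega$ permits.
\smallskip

\noindent{\it Proof of Theorem \ref{sharp}.}
Choose integers $D_\ell$ with $k+1\le D_\ell\le\Delta$, and numbers $p_\ell\in(p(T_{D_\ell},k),1)$, such that $p_\ell\to p(T_\Delta,k)$. This is possible also for $\Delta=\infty$, since $p(T_D,k)\le(k-1)/D$ by \cite[Section 2, Remark 2]{BPP}. Put $\kappa=\binom{k+1}2$. By (\ref{reg}) there is an $h_\ell$ such that, for $p\ge p_\ell$, the root of the $D_\ell$-ary tree of height $h_\ell$ stays vacant with probability at most $1/(2k\kappa)$.

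An {\bf $(\ell,j)$-amplifier} is the finite tree that begins with $j$ generations of $(k+1)$-fold branching and ends with $h_\ell$ generations of $D_\ell$-fold branching. Let $f_j$ be the probability that its root stays vacant, where $p\ge p_\ell$. A vertex with $k+1$ children can stay vacant only if two of them stay vacant in their own subtrees. Hence $f_j\le\kappa f_{j-1}^2$, which gives
\begin{equation}\label{amp}
f_j\le(2k)^{-2^j}.
\end{equation}
The amplifier has $2^{\alpha j}B_\ell$ times as many leaves as the $k$-ary tree of the same height, where $B_\ell=(D_\ell/k)^{h_\ell}$.

We build $T$ from the root downwards, in rounds $\ell=1,2,\dots$. Each vertex gets $k$ children, unless it is a non-leaf vertex of an amplifier. Thus $M_n=k^{-n}|L_n|$ is nondecreasing. Round $\ell$ starts at a level $2^J$, $J\ge1$, that lies below all earlier amplifiers and satisfies
\begin{equation}\label{start}
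2^{-2^J}M_{2^J}\le1/\ell\qquad\text{and}\qquad j+h_\ell\le2^j\ \text{ for all }j\ge J.
\end{equation}
Such a $J$ exists because $M_n$ is constant between rounds. Call a vertex {\bf exposed} if none of its ancestors is the root of an amplifier of the current round. For $j=J,J+1,\dots$, put
$$a_j=\Big\lfloor k^{2^j}\,\frac{\omega(2^j)-\omega(2^{j-1})}{2^{\alpha j}B_\ell}\Big\rfloor .$$
If level $2^j$ has more than $a_j$ exposed vertices, make $a_j$ of them roots of $(\ell,j)$-amplifiers. Otherwise do this for all of them, and end the round. By (\ref{start}), these amplifiers do not extend below level $2^{j+1}$.

Each round ends. Indeed, the number of exposed vertices at level $n$, divided by $k^n$, starts at $M_{2^J}$, and it drops by $a_jk^{-2^j}$ at each step $j$ that does not end the round. The hypothesis gives $\sum_j2^{-\alpha j}\omega(2^j)=\infty$. Writing $\omega(2^j)$ as a sum of increments and changing the order of summation, we get $\sum_j2^{-\alpha j}(\omega(2^j)-\omega(2^{j-1}))=\infty$. The rounding errors contribute at most $\sum_jk^{-2^j}<\infty$, so $\sum_ja_jk^{-2^j}=\infty$.

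By the choice of $a_j$, for every $j\ge1$ we have
$$M_{2^{j+1}}-M_{2^j}\le\omega(2^j)-\omega(2^{j-1}).$$
As $M_2=1\le\omega(1)$, it follows that $M_{2^{j+1}}\le\omega(2^j)$ for all $j\ge0$. By monotonicity, $M_n\le\omega(n)$ for all $n$.

The roots of the amplifiers of round $\ell$ form a cutset $\Pi_\ell$ with $\sum_{v\in\Pi_\ell}k^{-|v|}=M_{2^J}$. For $p\ge p_\ell$, by (\ref{amp}) and (\ref{start}), the probability that some vertex of $\Pi_\ell$ stays vacant is at most
$$\sum_{v\in\Pi_\ell}(2k)^{-|v|}\le2^{-2^J}M_{2^J}\le1/\ell.$$
Once $\Pi_\ell$ is occupied, everything above it follows, since all vertices have at least $k$ children. A fixed vertex lies above $\Pi_\ell$ for all large $\ell$, so it is almost surely occupied in the end whenever $p>p(T_\Delta,k)$. Hence $p(T,k)\le p(T_\Delta,k)$, and Lemma \ref{degree} gives equality.\QED

\section{General infinite trees}\label{general}

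We use two potentials. The first is built from the sizes of forts, and it controls the vertices with fewer than $k$ children. The second is built from the probabilities $x(v)$, and it controls the vertices with more than $k$ children.

Let $s(v)\in\{1,2,\dots,\infty\}$ be the least size of a fort of the tree $T^v$ that contains $v$. For $v\ne o$, let $t(v)$ be the least size of a fort of $T$ with top $v$. For $0<q<1$ we have
\begin{equation}\label{yt}
y(v)\ge q^{t(v)}.
\end{equation}
If $d(v)\le k-2$, then $t(v)=1$. Otherwise, let $s_1\le\dots\le s_{d(v)}$ be the values of $s$ at the children of $v$, and put $j=d(v)-k+1\ge0$. A smallest fort leaves out as many children as it may, and chooses those with the largest $s_i$. Therefore
\begin{equation}\label{st}
s(v)=1+s_1+\dots+s_j,\qquad t(v)=1+s_1+\dots+s_{j+1}.
\end{equation}

\begin{lemma}\label{size} {\bf (Size Lemma)}
Put $w(v)=1-k^{-s(v)}\in[1/2,1]$. If $v\ne o$ and $d(v)\ge k-1$, then
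$$\frac1k\sum_{u\text{ child of }v}w(u)\ \ge\ w(v)+\frac{(d(v)-k)_+}{8k}-k^{-t(v)/10}.$$
\end{lemma}

\begin{proof}
Let $\epsilon_i=k^{-s_i}\le1/k$. By (\ref{st}), we have $\sum_uw(u)-kw(v)=Q_j-E$, where
$$Q_i=i-1-(\epsilon_1+\dots+\epsilon_i)+\epsilon_1\cdots\epsilon_i,\qquad E=\sum_{i>j}\epsilon_i\le(k-1)\epsilon_{j+1}<1.$$
Here $Q_0=Q_1=0$, and $Q_i-Q_{i-1}=(1-\epsilon_i)(1-\epsilon_1\cdots\epsilon_{i-1})\ge1/4$ for $i\ge2$. Thus $Q_j\ge(d(v)-k)_+/4$. If $j\ge9$, then $E\le(d(v)-k)/8$. If $j\le8$, then $t(v)\le10s_{j+1}$, so $E\le(k-1)k^{-t(v)/10}$. In both cases the claim follows.
\end{proof}

The error term in this lemma is a power of the right side of (\ref{yt}). This lets us add up the errors over a whole subtree.

\begin{proposition}\label{excess}
Suppose that complete occupation of $T$ has positive probability for some $p\in(0,1)$. Then there is a vertex $r\ne o$ such that the tree $S=T^r$, rooted at $r$, is infinite and satisfies
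$$H_n(S)\ge\frac1{11k}\Big(1+\sum_{m<n}e_m\Big)\quad\text{for all }n\ge0,\qquad\text{where }\ e_m=k^{-m}\sum_{v\in L_m(S)}(d(v)-k)_+.$$
\end{proposition}

\begin{proof}
Choose $b>1$ with $k^{-b/10}\le q$, so that $k^{-t(v)/10}\le y(v)^{1/b}$ by (\ref{yt}). Then choose $\eta\in(0,q)$ with $\sum_{m\ge0}(\eta k^{-m})^{1/b}\le1/8$. By Lemma \ref{tail}, if $r$ is deep enough, then the sum of $y$ over each level of $S$ is at most $\eta$. Since $\eta<q$, every $v\in S$ has $t(v)>1$, and hence $d(v)\ge k-1\ge1$. In the rest of this proof, depths are measured from $r$.

Let $\Pi$ be a cutset of $S$ whose vertices all have depth at least $n$. Let $A_m$ be the set of vertices of depth $m$ that are proper ancestors of some vertex of $\Pi$. Every vertex of $S$ lies on an infinite ray. Hence $A_m=L_m(S)$ for $m<n$, and for every $m$ the children of the vertices of $A_m$ form the set $A_{m+1}\cup(\Pi\cap L_{m+1}(S))$. Define
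$$W_m=\sum_{v\in A_m}k^{-m}w(v)+\sum_{v\in\Pi,\ |v|\le m}k^{-|v|}w(v).$$
This sequence starts at $w(r)\ge1/2$, and it is eventually equal to a constant $W_\infty\le\sum_{v\in\Pi}k^{-|v|}$. Let $W^*$ be its maximum. Then $2W^*\ge1$ and $k^{-m}|A_m|\le2W^*$, so H\"older's inequality gives
$$\sum_{v\in A_m}k^{-m}y(v)^{1/b}\le(k^{-m}|A_m|)^{1-1/b}(\eta k^{-m})^{1/b}\le2W^*(\eta k^{-m})^{1/b}.$$
By the Size Lemma,
$$W_{m+1}-W_m\ge\frac1{8k}\sum_{v\in A_m}k^{-m}(d(v)-k)_+-2W^*(\eta k^{-m})^{1/b}.$$
Summing from an index where the maximum is attained, we get $W_\infty\ge\frac34W^*$. Summing from $m=0$ then gives
$$W_\infty\ge\frac12+\frac1{8k}\sum_{m<n}e_m-\frac{W_\infty}3.$$
So $W_\infty\ge\frac38+\frac3{32k}\sum_{m<n}e_m$, which proves the proposition.
\end{proof}

Intersecting cutsets of $T$ with $S$ shows that
\begin{equation}\label{restrict}
H_n(S)\le k^{|r|}H_{n+|r|}(T).
\end{equation}

\noindent{\it Proof of Theorem \ref{main}(i).}
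If $p(T,k)<1$, then Proposition \ref{excess} and (\ref{restrict}) give $H_{|r|}(T)>0$. Hence $H_0(T)>0$.\QED
\medskip

For the second potential, suppose that $q>1/k$. Fix $\rho\in(1,qk)$, and then $0<\theta\le\min\{q,1/6\}$ so small that
\begin{equation}\label{rho}
q\big(1-(1-x)^k\big)\ge\rho x\qquad\text{for }0\le x\le\theta.
\end{equation}
For $0<\delta\le1/6$ and $0\le x\le\theta$, define
$$\varphi_\delta(x)=\left(\frac{\log(x+\delta)}{\log\delta}\right)^{\alpha}.$$
Note that $x+\delta\le1/3<1/e$. We need four properties of this function.
\begin{enumerate}
\item[(a)] {\it It is decreasing and convex in $x$.} With $\Lambda=\log(1/z)$, the second derivative of $\Lambda^\alpha$ with respect to $z$ is $\alpha\Lambda^{\alpha-2}(\Lambda+\alpha-1)z^{-2}$, and this is positive for $z<1/e$.
\item[(b)] {\it It is nondecreasing in $\delta$.} The derivative of $\log\varphi_\delta(x)$ in $\delta$ is $\alpha/\chi(\delta)-\alpha/\chi(x+\delta)$, where $\chi(z)=z\log(1/z)$ increases on $(0,1/e)$.
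\item[(c)] {\it We have $\varphi_{\rho\delta}(\rho x)\le\varphi_\delta(x)$ whenever both sides are defined.} The fraction $|\log(x+\delta)|/|\log\delta|$ is at most 1, so it does not increase when $\log\rho$ is subtracted from its numerator and its denominator.
\item[(d)] {\it If $x\le x'\le\theta$, then $\varphi_\delta(xx')\le\varphi_\delta(x)+\varphi_\delta(x')/k$.} Put $a=|\log(x+\delta)|$ and $a'=|\log(x'+\delta)|\le a$. Since $(x+\delta)(x'+\delta)\le xx'+\delta$, we have $|\log(xx'+\delta)|\le a+a'$. The difference $(a+a')^\alpha-a^\alpha$ decreases in $a$, so it is at most $(2^\alpha-1)(a')^\alpha=(a')^\alpha/k$.
\end{enumerate}
The exact value of $\alpha$ enters in (d). For $x\in[0,1]$, put
$$\psi_\delta(x)=\varphi_\delta(\min\{x,\theta\})-\varphi_\delta(\theta)\ge0.$$

\begin{lemma}\label{prob} {\bf (Probability Lemma)}
Consider $d$ independent events with probabilities $z_1,\dots,z_d$, and let $z$ be $q$ times the probability that at most $k-1$ of them fail. If $0<\rho\delta\le1/6$, then
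$$\psi_{\rho\delta}(z)\le\frac1k\sum_{i=1}^d\psi_\delta(z_i)+\frac{(d-k)_+}k\,\varphi_\delta(\theta).$$
\end{lemma}

\begin{proof}
We may assume $z<\theta$, since otherwise the left side is 0. Then $z<q$, so $d\ge k$. Put $x_i=\min\{z_i,\theta\}$, numbered so that $x_1\ge\dots\ge x_d$, and let $\bar x$ be the average of the last $k$ of them. At most $k-1$ events fail if the first $d-k$ occur and at least one of the last $k$ occurs. By the inequality of arithmetic and geometric means and (\ref{rho}),
$$z\ge q\,x_1\cdots x_{d-k}\big(1-(1-\bar x)^k\big)\ge\rho\,x_1\cdots x_{d-k}\,\bar x.$$
We first use (a) and (c). Next we use (d) repeatedly, which is allowed because $\bar x\le x_i$ for $i\le d-k$. Finally we use convexity. This gives
$$\varphi_{\rho\delta}(z)\le\varphi_\delta(x_1\cdots x_{d-k}\,\bar x)\le\varphi_\delta(\bar x)+\frac1k\sum_{i\le d-k}\varphi_\delta(x_i)\le\frac1k\sum_{i=1}^d\varphi_\delta(x_i).$$
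The right side equals $\frac1k\sum_i\psi_\delta(z_i)+\frac dk\varphi_\delta(\theta)$. It remains to subtract $\varphi_{\rho\delta}(\theta)$, which is at least $\varphi_\delta(\theta)$ by (b).
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(ii).}
Suppose that the series converges, and that complete occupation has positive probability for some $p\in(0,1-1/k)$. Take $S$ from Proposition \ref{excess}; all levels in this proof are levels of $S$. By that proposition and (\ref{restrict}), the series $\sum_nn^{-1-\alpha}\sum_{m<n}e_m$ converges. Changing the order of summation, and using also (\ref{HL}), we obtain
\begin{equation}\label{two}
\sum_{n\ge1}e_nn^{-\alpha}<\infty\qquad\text{and}\qquad|L_m|\ge\frac{k^m}{11k}\ \text{ for all }m.
\end{equation}

Let $\delta_i=\rho^{-i}/6$. Then $\varphi_{\delta_i}(\theta)\le Ci^{-\alpha}$ for $i\ge1$, with $C=(\log(1/\theta)/\log\rho)^\alpha$. Fix $m<N$. Define $x_N(v)$ like $x(v)$, except that all vertices at level $N$ or deeper are kept vacant forever. These numbers satisfy the recursion of Lemma \ref{prob} above level $N$, and equal 1 on level $N$. Hence the sums
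$$V_i=k^{-(m+i)}\sum_{v\in L_{m+i}}\psi_{\delta_i}(x_N(v)),\qquad0\le i\le N-m,$$
satisfy $V_i\le V_{i+1}+C(i+1)^{-\alpha}e_{m+i}$ and $V_{N-m}=0$. The occupation of a vertex is always caused by finitely many initially occupied vertices, so $x_N(v)\to x(v)$ as $N\to\infty$. Therefore
\begin{equation}\label{Rm}
k^{-m}\sum_{v\in L_m}\psi_{1/6}(x(v))\le CR_m,\qquad\text{where }\ R_m=\sum_{n\ge m}\frac{e_n}{(n-m+1)^\alpha}.
\end{equation}

We claim that $\liminf R_m=0$. Consider the average of $R_m$ over $M\le m<2M$. For $M\le n\le4M$, the coefficient of $e_n$ in this average is at most
$$\frac1M\sum_{i=1}^Mi^{-\alpha}\le\frac{M^{-\alpha}}{1-\alpha}\le\frac{4n^{-\alpha}}{1-\alpha}.$$
For $n>4M$ it is at most $(n/2)^{-\alpha}$. So the average is $O\big(\sum_{n\ge M}e_nn^{-\alpha}\big)$, which tends to 0 by (\ref{two}).

Let $m\to\infty$ along a sequence on which $R_m\to0$. Then also $e_m\le R_m\to0$ and $R_{m+1}\le2R_m\to0$. The first limit shows that only $o(k^m)$ vertices of $L_m$ have more than $k$ children. Since $\psi_{1/6}(\theta/2)>0$, the second limit and (\ref{Rm}) show that only $o(k^m)$ vertices of $L_m$ have a child $u$ with $x(u)<\theta/2$. By (\ref{two}), for large $m$ in the sequence, some $v\in L_m$ is of neither kind. For this vertex, (\ref{yx}) gives $y(v)\ge q(\theta/2)^k$, contradicting Lemma \ref{tail}.

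Thus $p(T,k)\ge1-1/k$. If $T$ has no finite fort, the reverse inequality follows from Theorem \ref{iff}(ii), whose proof in Section \ref{graphs} is independent of this section. (It is also noted in \cite[Section 5]{BPP}.)\QED
\medskip

\noindent{\it Proof of Corollary \ref{three}.}
By (\ref{HL}), each tree in the class has $H_n(T)=O(\omega(n))$. The three lower bounds therefore come from Theorem \ref{main} and Lemma \ref{degree}. A ray attains the first. If $\omega\not\equiv0$, then $\omega(0)>0$. In that case the $k$-ary tree belongs to the class; it has no finite fort, so it attains the second bound. For the third, apply Theorem \ref{sharp} to $\omega/\omega(0)$.\QED

\section{Trees without small forts}\label{smallforts}

We now replace the weights $1-k^{-s}$ of the Size Lemma by weights adapted to $N$, for which there is no error term.

The left side of (\ref{lambda}) is strictly decreasing in $\lambda$. It is at least 1 at $\lambda=1$, and it equals $1-k^{-m}$ at $\lambda=k$, where $m=\lceil N/2\rceil$. So $\lambda=\lambda_N$ is well defined, and $1\le\lambda<k$. Put
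$$w_s=\begin{cases}
(k-1)\lambda^{-s}\sum_{i=0}^{s-1}(\lambda^2/k)^i&\text{for }0\le s\le m,\\
(\lambda/k)^{N-s}&\text{for }m\le s\le N,\\
1&\text{for }N\le s\le\infty.
\end{cases}$$
Equation (\ref{lambda}) says precisely that the first two formulas agree at $s=m$. If $s<m$, then $N-s\ge m$. Using this, substitution gives
\begin{equation}\label{rec}
\lambda w_{s+1}=w_s+(k-1)w_{\max\{s,N-s\}},\qquad0\le s\le N-1.
\end{equation}
The sequence $w_s$ is nondecreasing. This is clear for $s\ge m$. For $s<m$, downward induction gives $w_{N-s}\ge w_{s+1}$, and then $w_s\le(\lambda-k+1)w_{s+1}\le w_{s+1}$ by (\ref{rec}). Moreover,
\begin{equation}\label{w12}
w_1=(k-1)/\lambda\ge1-1/k\ge1/2\qquad\text{and}\qquad w_2\ge1-1/k^2,
\end{equation}
because $w_2=1$ for $N\le2$, and $w_2=(k-1)(\lambda^{-2}+k^{-1})$ for $N\ge3$.

\begin{lemma}\label{exact}
In any rooted tree, if $v\ne o$ and $t(v)>N$, then
$$\lambda\,w_{s(v)}\le\sum_{u\text{ child of }v}w_{s(u)}.$$
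\end{lemma}

\begin{proof}
Call the right side $W$. Since $t(v)>1$, we may use the notation of (\ref{st}). With $\sigma=s_1+\dots+s_j$, we have $s(v)=\sigma+1$ and $\sigma+s_{j+1}\ge N$.

Suppose first that $\sigma\le N-1$ and $s_{j+1}\ge\sigma$; this is always so when $j=0$. Then the last $k-1$ children contribute at least $(k-1)w_{\max\{\sigma,N-\sigma\}}$ to $W$. The first $j$ children contribute at least $w_\sigma$: there is equality for $j\le1$, and for $j\ge2$ they contribute at least 1. So (\ref{rec}) gives the claim.

In the remaining cases we show that $W\ge\lambda$, which suffices. If $j=1$, then $s_1\ge N$, so $W=k$. If $j\ge3$, then $W\ge(k+2)w_1$. If $j=2$ and $s_2\ge2$, then $W\ge w_1+kw_2$. By (\ref{w12}), each of these two bounds is at least $k+1-2/k\ge k$.

Only the case $j=2$, $s_1=s_2=1$ is left. Here $N\le2$ or $s_3=1$, so $N\le3$. As $W\ge(k+1)w_1=(k^2-1)/\lambda$, we need $\lambda^2\le k^2-1$. This holds for $\lambda_1=k-1$ and for $\lambda_2=\sqrt{k(k-1)}$. For $N=3$, the left side of (\ref{lambda}) at the point $\sqrt{k^2-1}$ equals $(k-\frac1{k+1})/\sqrt{k^2-1}\le1$, so it holds for $\lambda_3$ too.
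\end{proof}

\noindent{\it Proof of Theorem \ref{small}.}
Suppose that $T$ has no fort of size at most $N$, and take any $v\ne o$. The tree $T^v$ has no leaves. Iterating Lemma \ref{exact} down to a cutset $\Pi$ of $T^v$ gives
$$\sum_{u\in\Pi}\lambda^{-(|u|-|v|)}\ge w_{s(v)}\ge1/2.$$
Hence $\br(T)\ge\lambda$.

For the converse, we build a tree whose non-root vertices have types in $\{1,\dots,N\}$. The root has $k$ children of type $N$. A vertex of type 1 has $k-1$ children of type $N$. For $1\le s\le N-1$, a vertex of type $s+1$ has one child of type $s$ and $k-1$ children of type $\max\{s,N-s\}$. By (\ref{rec}), the weights of the types on level $n\ge1$ add up to $k\lambda^{n-1}$. So $|L_n|\le2k\lambda^{n-1}$, and the branching number is at most $\lambda$.

For $\tau\ge1$, a vertex of type at least $\tau+1$ has $k$ children, all of type at least $\tau$. By induction on $\tau$, every $v$ of type at least $\tau$ has $s(v)\ge\tau$. Now (\ref{st}) gives $s(o)>N$, and $t(v)>N$ for all $v\ne o$. Thus the tree has no fort of size at most $N$.

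Finally, the derivative of the left side of (\ref{lambda}) has absolute value at least $(k-1)/k^2$ on $(0,k]$, and it is bounded uniformly in $N$ in a neighborhood of $k$. Since the value at $k$ is $1-k^{-m}$, we get $k-\lambda_N=\Theta(k^{-m})$.\QED

\section{General graphs}\label{graphs}

A single small fort of $G$ can have infinitely many lifts, so Theorem \ref{cover} does not follow just by applying Theorem \ref{small} to $\widetilde G$. We get around this by reversing paths.
\smallskip

\noindent{\it Proof of Theorem \ref{cover}.}
Let $\lambda=\lambda_N>\br(\widetilde G)\ge1$. Suppose that some nonempty finite set $K$ contains all forts of $G$ of size at most $N$. A fort of $\widetilde G$ projects onto a fort of $G$ that is no larger. Hence, for any choice of root in $\widetilde G$, Lemma \ref{exact} applies at every non-root vertex that does not project into $K$.

Take an edge $ab$ of $G$ with both endpoints at distance at least $R\ge1$ from $K$. Root $\widetilde G$ at a lift of $a$, and let $\tilde b$ be the child of the root that projects to $b$. Since $\br(\widetilde G)<\lambda$, the subtree at $\tilde b$ has cutsets $\Pi$ (possibly empty) for which $\sum_{v\in\Pi}\lambda^{-|v|}$ is arbitrarily small. Iterate Lemma \ref{exact} from $\tilde b$, stopping at $\Pi$ and at the lifts of $K$. By K\"onig's lemma this takes finitely many steps. Letting the contribution of $\Pi$ tend to 0, we find that
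$$\sum_\pi\lambda^{-|\pi|}\ge1/2,$$
where $\pi$ runs over the non-backtracking paths from $b$ to $K$ whose first step is not to $a$, and $|\pi|$ is the length of $\pi$. The same holds with $a$ and $b$ exchanged.

Joining one path of each kind by the edge $ab$ gives a non-backtracking path from $K$ to $K$ of some length $n\ge2R$, and each such path arises at most $n$ times. So, if $c_n$ counts the non-backtracking paths of length $n$ from $K$ to $K$, then
$$\sum_{n\ge2R}nc_n\lambda^{-n}\ge\frac1{4\lambda}\qquad\text{for every }R.$$
The series diverges, and therefore $\limsup c_n^{1/n}\ge\lambda$.

We deduce that $\br(\widetilde G)\ge\lambda$; this step is an elementary analogue of the theorem of Bishop and Jones \cite{BJ} on limit sets. If $G$ had at most one cycle, then $c_n$ would be bounded. So $G$ contains a theta graph, two cycles with exactly one common vertex, or two disjoint cycles joined by a path. Let $o$ be a vertex of degree at least 3 in this subgraph. In each of the three cases there are three non-backtracking paths from $o$ to $o$ with distinct first edges and distinct last edges. Call them {\bf connectors}, and let $\ell$ bound their lengths.

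Fix a path from $o$ to each vertex of $K$. Extend a path counted by $c_n$ at both ends to $o$, and erase the backtracks. This changes the length by a bounded amount, and it is injective on paths with given endpoints. Hence, for each $\mu\in(1,\lambda)$, there are arbitrarily large $n$ for which at least $\mu^n$ non-backtracking paths of length $n$ from $o$ to $o$ share their first edge $f$ and their last edge $e$. One of the connectors neither begins with $e$ nor ends with $f$. Alternating it with arbitrary paths of this family, we obtain a periodic subtree of $\widetilde G$ with branching number at least $\mu^{n/(n+\ell)}$. Letting $n\to\infty$ and $\mu\to\lambda$ gives $\br(\widetilde G)\ge\lambda$, a contradiction.

If $\br(\widetilde G)<k$, then $\br(\widetilde G)<\lambda_N$ for some $N$. By local finiteness, $G$ then has infinitely many disjoint forts of size at most $N$. For any $p<1$, one of them is almost surely initially vacant.\QED
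\medskip

The last proof is a variant of the standard exploration argument for counting connected sets, see \cite{Ke}. For forts, it needs no bound on the degrees.
\smallskip

\noindent{\it Proof of Theorem \ref{iff}.}
Fix an ordering of the vertices. An {\bf exploration} from $v$ builds a list, which at first contains only $v$. At step $i$, it considers the $i$th vertex of the list. If this vertex has $r_i$ neighbors that are not yet listed, then some $j_i\ge r_i-k+1$ of them are appended, in the fixed order. The exploration stops when all listed vertices have been considered, and in that case the list is a finite fort. Given the earlier steps and the value of $j_i$, the number of choices at step $i$ is
\begin{equation}\label{choices}
\binom{r_i}{j_i}\le\binom{j_i+k-1}{j_i}\le k^{j_i}.
\end{equation}

We begin with (ii). Call an exploration {\bf frugal} if $j_i=(r_i-k+1)_+$ for all $i$. If $v$ lies in a fort $F$, then some frugal exploration from $v$ stays inside $F$. So it suffices to show that almost surely no frugal exploration runs forever with an initially vacant list. Generate a random frugal exploration by making a uniform choice at each step. By (\ref{choices}), each possible sequence of $n$ first steps has probability at least $k^{-J}$, where $J=j_1+\dots+j_n\ge n-1$. Hence $\sum k^{-J}\le1$, where the sum runs over these sequences. As $kq<1$, the probability that one of them has an initially vacant list is at most $\sum q^J\le(kq)^{n-1}$, which tends to 0. This proves (ii).

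For (i), suppose that there are at most $C^N$ forts of size $N$ for each $N$, where $C\ge1$. Take $0<q<\min\{1/k,1/(3C)\}$. With probability at least $1-\sum_{N\ge1}(Cq)^N\ge1/2$, no finite fort is initially vacant. By (ii), complete occupation has probability at least $1/2$.

For the converse, note that every fort of size $N$ containing $v$ is produced by an exploration from $v$ with $N$ steps and $j_1+\dots+j_N=N-1$. There are at most $4^N$ such sequences $(j_i)$. So (\ref{choices}) shows that
\begin{equation}\label{animals}
\text{each vertex lies in at most }(4k)^N\text{ forts of size }N.
\end{equation}
Suppose that complete occupation has probability $e^{-B}>0$ for some $p<1$. If there are $m$ disjoint forts of size $N$, then $e^{-B}\le(1-q^N)^m$, so $m\le Bq^{-N}$. Every fort of size $N$ meets the union of a maximal disjoint family of such forts. By (\ref{animals}), there are at most $NBq^{-N}(4k)^N$ of them in total.\QED

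\section{Concluding remarks and open problems}\label{open}

\noindent{\bf The value of the critical probability.}
Let $p_{\rm fin}(T,k)$ be the infimum of those $p$ for which, with positive probability, no finite fort is initially vacant. Theorems \ref{main}(ii) and \ref{iff}(ii) together give
$$p(T,k)=\max\{1-1/k,\ p_{\rm fin}(T,k)\}\qquad\text{whenever }\ \sum_{n\ge1}H_n(T)n^{-1-\alpha}<\infty.$$
When the series diverges, the position of the extra branching matters, and not only its amount. {\it Is there a notion of capacity that decides, for each individual tree, whether $p(T,k)<1-1/k$?}
\medskip

\noindent{\bf Self-avoiding paths.}
In Theorem \ref{cover}, the universal cover cannot be replaced by the smaller tree of self-avoiding paths. By \cite{ES}, there are connected 3-regular graphs $B_j$ with girth at least $j$ and at most $C^j$ vertices. Subdivide one edge of each $B_j$, and join the new vertex to the $j$th vertex of a ray. In the resulting graph $G$, only one infinite self-avoiding path starts at the endpoint of the ray, so the tree of self-avoiding paths has branching number 1. Now take $k=2$. One vertex of $G$ has degree 2 and all others have degree 3, so every finite fort contains a cycle. A fort of size $N$ therefore meets some $B_j$ with $j\le N$. By (\ref{animals}) and Theorem \ref{iff}(i), we have $p(G,2)<1$.
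\medskip

\noindent{\bf Graphs with cycles.}
Theorem \ref{cover} requires the strict inequality $\br(\widetilde G)<k$, and we have proved Theorem \ref{main} only for trees. Here is a first test for extending its second part. {\it Does every infinite connected $(k+1)$-regular graph satisfy $p(G,k)\ge1-1/k$?}

\end{document}
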